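\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand\pa{\partial}
\newcommand\dbar{\bar{\partial}}
\newcommand\dbarb{\bar{\partial}_b}
\newcommand\bbC{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\hcS{\widehat{\mathcal S}}
\newcommand\bcS{\bar{\mathcal S}}
\newcommand\ha{\frac12}
\newcommand\even{\mathrm e}
\newcommand\odd{\mathrm o}
\newcommand\Id{\operatorname{Id}}
\newcommand\Dom{\operatorname{Dom}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rind}{R-Ind}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
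\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the index and gluing formul\ae\\
for subelliptic Spin\,${}_{\bbC}$ Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a strictly pseudoconvex hypersurface divide a compact complex manifold
into two pieces. Epstein showed that the holomorphic Euler characteristic is
the sum of the indices of two subelliptic boundary value problems for
$\dbar+\dbar^*,$ one on each piece. He also computed the index on the
pseudoconvex piece and proved an Agranovich-Dynin formula for it. We give a
short proof of these results, including the Fredholm property and the
subelliptic estimates behind them. On the pseudoconvex piece the boundary value
problem is solved directly with Kohn's $\dbar$-Neumann operator. Reflection in
the hypersurface carries the estimates to the pseudoconcave piece. The gluing
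formul\ae\ then follow from the additivity of Euler characteristics. Neither
Calderon projectors nor the extended Heisenberg calculus are used, and the
metric need not be K\"ahler.
\end{abstract}

\section*{Introduction}
Let $X$ be a compact complex manifold of dimension $n\geq 2,$ and $\cV\to X$ a
holomorphic vector bundle, both with Hermitian metrics. The operator
$$\eth=\dbar+\dbar^*$$
acts on $\cV$-valued $(0,q)$-forms. Its restriction $\eth^{\even}$ to forms of
even degree has index
$$\chi_{\cO}(X)=\sum_{q=0}^n(-1)^q\dim H^q(X;\cV).$$
The choice $\cV=\Lambda^{p,0}$ gives $(p,q)$-forms. For a K\"ahler metric,
$\eth$ is the twisted Spin${}_{\bbC}$ Dirac operator. For other metrics the two
differ by a bundle map, which changes none of the indices below, see
Remark~\ref{r.herm}.

Suppose that a hypersurface $Y$ divides $X$ into a strictly pseudoconvex piece
$X_+$ and a strictly pseudoconcave piece $X_-,$ and write $\eth_\pm$ for $\eth$
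on $X_\pm.$ Along $Y$ a form $\sigma$ has a tangential part $\sigma_b$ and a
normal part $\sigma_\nu.$ An orthogonal projector $Q$ on tangential forms gives
a boundary condition $\cR_Q\sigma=0,$ where
\begin{equation}
\cR_Q(\sigma_b,\sigma_\nu)=(Q\sigma_b,(\Id-Q)\sigma_\nu).
\label{e.RQ}
\end{equation}
Note that $\Id-\cR_Q=\cR_{\Id-Q}.$ For $Q=0$ this is the $\dbar$-Neumann
condition, which is not Fredholm, since every holomorphic section satisfies it.
Let $\cS$ be the Szeg\H o projector, $\cS'$ a generalized Szeg\H o projector,
and $\bcS$ the conjugate Szeg\H o projector. Following a suggestion of Lempert,
Epstein~\cite{E1} introduced the conditions
$$\cR_+=\cR_{\cS},\qquad \cR'_+=\cR_{\cS'},\qquad \cR_-=\cR_{\bcS}.$$

To state his results, let $E_0$ be the space of CR-sections of $\cV$ over $Y,$
modulo those that extend holomorphically to $X_+,$ and set
$$\chi'_{\cO}(X_+)=\sum_{q=1}^{n}(-1)^q\dim H^q(X_+;\cV),\qquad
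\chi'_b(Y)=\sum_{q=1}^{n-2}(-1)^q\dim H^q_b(Y;\cV).$$
The main results of~\cite{E1} are the formul\ae
\begin{align}
\Ind(\eth^{\even}_+,\cR'_+)&=\chi'_{\cO}(X_+)-\dim E_0+\Rind(\cS,\cS'),
\label{e.ind}\\
\chi_{\cO}(X)&=\Ind(\eth^{\even}_+,\cR_+)+\Ind(\eth^{\even}_-,\Id-\cR_+),
\label{e.glue1}\\
\chi_{\cO}(X)&=\Ind(\eth^{\even}_+,\cR_+)+\Ind(\eth^{\even}_-,\cR_-)-\chi'_b(Y).
\label{e.glue2}
\end{align}
Each index is that of the $L^2$-graph closure of the operator acting on smooth
even forms that satisfy the boundary condition. Equation~\eqref{e.ind} combines
the index formula, where $\cS'=\cS,$ with the Agranovich-Dynin formula.
Equation~\eqref{e.glue1} is the analogue of Bojarski's formula. We prove all
three, for arbitrary $\cV$ and arbitrary Hermitian metrics, in
Theorems~\ref{t.ind} and~\ref{t.glue}.

The proof in~\cite{E1} rests on the companion paper~\cite{E2}. There the
boundary condition is compared with the Calderon projector, the symbol of the
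comparison operator is computed in the extended Heisenberg calculus, and a
parametrix is constructed. From the resulting estimates~\cite{E1} derives Hodge
decompositions. It then inserts the harmonic spaces into two long exact
sequences of Andreotti and Hill~\cite{AH}, and checks exactness at each altered
term. The later papers~\cite{E3,E4} prove more general gluing formul\ae, again
by means of the extended Heisenberg calculus. That calculus also handles almost
complex structures, which our argument does not. The splitting theorem of B\"ar
and Ballmann~\cite{BB} requires elliptic boundary conditions. Fries~\cite{Fr}
sketches an extension to other conditions by excision and reflection, which
leaves the analysis of the particular boundary value problem to be done.

We replace~\cite{E2} by two observations. The first is that $\cR'_+$ differs
from the $\dbar$-Neumann condition only in boundary data of degree zero. We can
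therefore solve $\eth\sigma=f$ on $X_+$ by choosing $\sigma_\nu,$ applying
Kohn's theorem, and subtracting a holomorphic section. The second is that the
pseudoconcave problem is the mirror image of the pseudoconvex one. Reflection in
$Y,$ followed by Clifford multiplication by the normal, exchanges $\cR_Q$ with
$\Id-\cR_Q,$ and it anticommutes with $\eth$ up to terms controlled by ordinary
elliptic regularity. This map is familiar from the invertible
double~\cite[Chapter 9]{BBW}, and Epstein noted the corresponding symmetry of
his comparison operator in~\cite[\S3]{E4}. Applied directly to forms, it
transfers the estimates with no parametrix. Once this is done, each index on
$X_-$ is the Euler characteristic of a complex of smooth forms, so short exact
sequences give~\eqref{e.glue1} and~\eqref{e.glue2}. The case $n=2$ needs no
separate treatment.

Section~\ref{s.back} states the classical results that we use; nothing is
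quoted from~\cite{E1,E2,E3,E4} in the proofs. Subellipticity is proved on $X_+$
in Section~\ref{s.convex}, and on $X_-$ in Section~\ref{s.concave}. In
Section~\ref{s.hodge} we deduce the Fredholm property and the Hodge theorem.
Formula~\eqref{e.ind} is proved in Section~\ref{s.AD} and the gluing formul\ae\
in Section~\ref{s.glue}.

\section{Notation and background material}\label{s.back}
The manifolds $X_\pm$ include their boundary $Y,$ and each of their components
is assumed to meet $Y.$ For $M=X$ or $X_\pm,$ let
$\Omega(M)=\bigoplus_q\Omega^q(M)$ be the Dolbeault complex of $\cV$-valued
forms that are smooth up to the boundary. Let
$\Omega_b=\bigoplus_{q=0}^{n-1}\Omega_b^q$ be the smooth $\dbarb$-complex on
$Y,$ with cohomology $H^q_b(Y;\cV).$ The $H^s$-norms on $X_\pm$ and on $Y$ are
written $\|\cdot\|_s$ and $|\cdot|_s.$ Constants $C$ may depend on $s.$

Fix a defining function $\rho$ for $Y,$ negative inside $X_+$ and positive
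inside $X_-,$ such that $\dbar\rho$ has length one along $Y.$ The forms
$\sigma_b,\sigma_\nu\in\Omega_b$ are defined by
$$\sigma|_Y=\sigma_b+\dbar\rho\wedge\sigma_\nu,\qquad
\sigma_\nu=\dbar\rho\rfloor\sigma|_Y,$$
and $(\dbar\sigma)_b=\dbarb\sigma_b.$ With the surface measure on $Y$ scaled by
a suitable constant, Green's formula on $X_\pm$ reads
\begin{align}
\langle\dbar\sigma,\tau\rangle-\langle\sigma,\dbar^*\tau\rangle
&=\pm\langle\sigma_b,\tau_\nu\rangle_Y,\label{e.G1}\\
\langle\eth\sigma,\tau\rangle-\langle\sigma,\eth\tau\rangle
&=\pm\big[\langle\sigma_b,\tau_\nu\rangle_Y-\langle\sigma_\nu,\tau_b\rangle_Y\big].
\label{e.G2}
\end{align}
We use four groups of classical facts. Some of the sources state them for
$\cV=\Lambda^{p,0};$ as is well known, holomorphic coefficients do not change
the proofs.

\medskip\noindent{\bf (A) Elliptic theory}
(\cite[Chapter 2]{LM}, \cite[Appendix B.2]{Ho}). Let $s\geq0.$
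\begin{enumerate}
\item[(A1)] If $\sigma,\eth\sigma\in L^2(X_\pm),$ then the restrictions of
$\sigma$ to the level sets of $\rho$ converge to a distribution $\sigma|_Y,$
and~\eqref{e.G2} holds for smooth $\tau.$ For smooth $\sigma$ we have
$|\sigma_b|_s\leq C(\|\sigma\|_{s+\ha}+\|\eth\sigma\|_s).$
\item[(A2)] If $\sigma\in L^2,$ $\eth\sigma\in H^s$ and $\sigma|_Y=0,$ then
$\sigma\in H^{s+1}.$ This is regularity for the Dirichlet problem for $\eth^2.$
\item[(A3)] Let $P:\Omega^0_b\to\Omega^0(X_+)$ be the Poisson operator, so that
$\dbar^*\dbar Pg=0$ and $(Pg)_b=g.$ Then $\|Pg\|_{s+\ha}\leq C|g|_s,$ and the
adjoint satisfies $|P^*f|_{s+\ha}\leq C\|f\|_s.$ We set $P^*=0$ in positive
degrees.
\end{enumerate}

\noindent{\bf (B) Kohn's theorem}
(\cite[Chapter 3]{FK}, \cite[\S\S5.2--5.3]{CS}). Let $\cO\subset\Omega^0(X_+)$
be the space of holomorphic sections, and let $\cK=\bigoplus_{q\geq1}\cK^q,$
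where
$$\cK^q=\{u\in\Omega^q(X_+):\ \dbar u=0,\ \dbar^*u=0,\ u_\nu=0\}.$$
For $q\geq 1,$ the space $\cK^q$ is finite dimensional and isomorphic to
$H^q(X_+;\cV),$ the cohomology of $\Omega(X_+).$ If $f\in\Omega(X_+)$ is
orthogonal to $\cO\oplus\cK,$ and $N$ is the $\dbar$-Neumann operator, then
$u=\eth Nf$ is smooth and
$$\eth u=f,\qquad u_\nu=0,\qquad \|u\|_{s+\ha}\leq C\|f\|_s\quad(s\geq0).$$

\noindent{\bf (C) The Szeg\H o projectors}
(\cite{KR}, \cite[\S5.3]{FK}, \cite{Ko}, \cite{BG}). The orthogonal projectors
$\cS$ onto $\ker\dbarb$ in degree $0,$ and $\bcS$ onto $\ker\dbarb^*$ in degree
$n-1,$ are bounded on every $H^s(Y).$ We extend such projectors by zero to the
other degrees. The symbols $\Im$ and $\ker,$ applied to a projector, always
denote spaces of smooth forms. We have
\begin{equation}
\ker\bcS=\Omega_b^0\oplus\dots\oplus\Omega_b^{n-2}\oplus\dbarb\Omega_b^{n-2}.
\label{e.top}
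\end{equation}
There are finitely many $\theta_j\in\Omega^0_b$ such that $g\in\Im\cS$ extends
to an element of $\cO$ if and only if it is orthogonal to every $\theta_j.$
Subtracting from $\cS$ the projector onto the span of the $\cS\theta_j,$ we get
the orthogonal projector $\hcS$ onto the boundary values of $\cO.$ Thus
$\cS-\hcS$ is smoothing and of finite rank, $E_0=\Im\cS/\Im\hcS,$ and
$P:\Im\hcS\to\cO$ is an isomorphism.

\medskip\noindent{\bf (D) The relative index} (\cite{EM}). A generalized
Szeg\H o projector is an orthogonal projector on $\Omega^0_b,$ of order zero in
the Heisenberg calculus, whose symbol is the vacuum projector of a compatible
almost complex structure on the contact field, tensored with $\Id_{\cV}.$ It is
bounded on every $H^s(Y).$ Examples are $\cS$ and $\hcS.$ For two such
projectors, the operator $T=\cS_2\cS_1\cS_2+\Id-\cS_2$ has a parametrix of order
zero, with smoothing errors. We use only the following consequence. The space
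$\Im\cS_2\cap\ker\cS_1$ is finite dimensional, and each $g\in\Im\cS_2$
orthogonal to it can be written
\begin{equation}
g=\cS_2k,\quad\text{with }k\in\Im\cS_1\text{ and }|k|_s\leq C|g|_s.
\label{e.pair}
\end{equation}
Indeed, that space is the nullspace of $T,$ and we take $k=\cS_1T^{-1}g,$ with
$T^{-1}$ the partial inverse. The index of $\cS_2:\Im\cS_1\to\Im\cS_2$ is
$$\Rind(\cS_1,\cS_2)=\dim(\Im\cS_1\cap\ker\cS_2)-\dim(\Im\cS_2\cap\ker\cS_1).$$

\begin{remark} Fact (D) is what gives meaning to the last term
in~\eqref{e.ind}. The gluing formul\ae\ involve only the pair $\cS,\hcS,$ for
which~\eqref{e.pair} holds trivially, with $k=g.$
\end{remark}

From now on $Q$ is an orthogonal projector on $\Omega_b$ that preserves degrees
and is bounded on every $H^s(Y).$ On either $X_+$ or $X_-$ we set
$$\cD_Q=\{\sigma\in\Omega(X_\pm):\ \sigma_b\in\ker Q,\ \sigma_\nu\in\Im Q\},
\qquad\cH_Q=\{\sigma\in\cD_Q:\ \eth\sigma=0\}.$$
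The space $\cD_Q$ is graded by degree, so
$\cH_Q=\cH_Q^{\even}\oplus\cH_Q^{\odd}$ splits into even and odd parts. We call
$(\eth_\pm,\cR_Q)$ \emph{subelliptic} if, for every $s\geq0,$
\begin{equation}
\sigma\in L^2,\quad\eth\sigma\in H^s,\quad\cR_Q\sigma=0
\qquad\Longrightarrow\qquad\sigma\in H^{s+\ha}.
\label{e.sub}
\end{equation}
The boundary condition makes sense by (A1). By the closed graph
theorem,~\eqref{e.sub} implies the estimate
$\|\sigma\|_{s+\ha}\leq C(\|\eth\sigma\|_s+\|\sigma\|_0).$

\section{Subellipticity on the pseudoconvex side}\label{s.convex}
In this section we work on $X_+$ alone, with a fixed generalized Szeg\H o
projector $\cS'.$ We first restate Kohn's theorem with an inhomogeneous
boundary condition.

\begin{lemma}\label{l.inhom}
Let $f\in\Omega(X_+)$ and $a\in\Omega^0_b.$ The problem $\eth u=f,$ $u_\nu=a$
has a smooth solution if and only if
\begin{equation}
f\perp\cK\quad\text{and}\quad\hcS(a+P^*f)=0.
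\label{e.compat}
\end{equation}
The solution is unique modulo $\cO\oplus\cK,$ and can be chosen so that
$\|u\|_{s+\ha}\leq C(\|f\|_s+|a|_{s+\ha})$ for $s\geq0.$
\end{lemma}
\begin{proof}
Let $u$ be any smooth form with $u_\nu=a,$ and let $k\in\cO\oplus\cK.$
By~\eqref{e.G2},
$$\langle f-\eth u,k\rangle=\langle f,k\rangle+\langle a,k_b\rangle_Y.$$
For $k\in\cK$ the last term vanishes, because $a$ has degree $0.$ For $k\in\cO$
we have $k=Pk_b,$ so the right hand side is $\langle P^*f+a,k_b\rangle_Y.$
Hence~\eqref{e.compat} holds if and only if $f-\eth u\perp\cO\oplus\cK.$ This
proves necessity.

For sufficiency, let $\alpha=\dbar\rho\wedge Pa.$ Then $\alpha_\nu=a,$ so
$f-\eth\alpha\perp\cO\oplus\cK,$ and $\|\alpha\|_{s+1}\leq C|a|_{s+\ha}.$ By
(B), $u=\alpha+\eth N(f-\eth\alpha)$ is a solution with the stated bound.

Finally, if $u_\nu=0,$ then
$\langle\dbar u,\dbar^*u\rangle=\langle\dbar^2u,u\rangle=0$ by~\eqref{e.G1}. So
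$\eth u=0$ forces $\dbar u=\dbar^*u=0,$ that is, $u\in\cO\oplus\cK.$
\end{proof}

The nullspace is described by the two finite dimensional spaces
$$W_0=\Im\hcS\cap\ker\cS',\qquad W_1=\Im\cS'\cap\ker\hcS.$$
The following description is essentially the one found in the proof
of~\cite[Theorem 3]{E1}.

\begin{lemma}\label{l.null}
We have $\cH^{\even}_{\cS'}=PW_0\oplus\cK^{\even}.$ The map
$\tau\mapsto\tau_\nu$ sends $\cH^{\odd}_{\cS'}$ onto $W_1,$ with kernel
$\cK^{\odd}.$ In particular, $\cH_{\cS'}$ is finite dimensional.
\end{lemma}
\begin{proof}
If $\tau\in\cH_{\cS'}$ is even, then $\tau_\nu$ is odd and lies in
$\Im\cS'\subset\Omega^0_b,$ so it vanishes. Thus $\tau\in\cO\oplus\cK^{\even},$
and $\cS'\tau_b=0$ says that its component in $\cO$ lies in $PW_0.$ The converse
is clear. If $\tau$ is odd, then $\cS'\tau_b=0$ is automatic, and the boundary
condition is just $\tau_\nu\in\Im\cS'.$ Now apply Lemma~\ref{l.inhom} with
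$f=0,$ noting that the odd part of a solution is again a solution.
\end{proof}

We can now solve the boundary value problem.

\begin{lemma}\label{l.solve}
Let $s\geq0,$ and let $f\in\Omega(X_+)$ be orthogonal to $\cH_{\cS'}.$ There is
a $\sigma\in\cD_{\cS'}$ with $\eth\sigma=f$ and
$\|\sigma\|_{s+\ha}\leq C\|f\|_s.$
\end{lemma}
\begin{proof}
We first choose the normal part. As $f\perp PW_0,$ we have $\hcS P^*f\perp W_0.$
By~\eqref{e.pair} and (A3) there is an $a\in\Im\cS'$ with
$$\hcS a=-\hcS P^*f,\qquad|a|_{s+\ha}\leq C\|f\|_s.$$
Since also $f\perp\cK,$ Lemma~\ref{l.inhom} and (A1) give a smooth $u$ with
$$\eth u=f,\qquad u_\nu=a,\qquad\|u\|_{s+\ha}+|u_b|_s\leq C\|f\|_s.$$

It remains to correct the tangential part. If $\tau\in\cH_{\cS'}^{\odd},$ then
$a\perp\tau_b,$ so~\eqref{e.G2} gives
$\langle u_b,\tau_\nu\rangle_Y=\langle f,\tau\rangle=0.$ By Lemma~\ref{l.null}
this means that $\cS'u_b\perp W_1.$ By~\eqref{e.pair} there is a $g\in\Im\hcS$
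with $\cS'g=\cS'u_b$ and $|g|_s\leq C\|f\|_s.$ The section $Pg$ is holomorphic,
and $\sigma=u-Pg$ has the required properties.
\end{proof}

\begin{proposition}\label{p.convex}
The problem $(\eth_+,\cR'_+)$ is subelliptic.
\end{proposition}
\begin{proof}
Let $\sigma$ satisfy the hypotheses of~\eqref{e.sub}, and put $f=\eth\sigma.$
By~\eqref{e.G2}, $\langle\sigma,\eth\tau\rangle=\langle f,\tau\rangle$ for all
$\tau\in\cD_{\cS'}.$ In particular $f\perp\cH_{\cS'},$ so $f$ is the $H^s$-limit
of smooth forms $f_j\perp\cH_{\cS'}.$ The solutions of $\eth\sigma_j=f_j$ given
by Lemma~\ref{l.solve} are bounded in $H^{s+\ha},$ and a subsequence has a weak
limit $\sigma'\in H^{s+\ha}.$ For $\tau\in\cD_{\cS'},$
$$\langle\sigma-\sigma',\eth\tau\rangle
=\langle f,\tau\rangle-\lim_{j}\langle f_j,\tau\rangle=0.$$
By Lemma~\ref{l.solve}, $\eth\cD_{\cS'}$ is $L^2$-dense in $\cH_{\cS'}^\perp.$
Hence $\sigma-\sigma'$ lies in $\cH_{\cS'}$ and is smooth.
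\end{proof}

\section{Subellipticity on the pseudoconcave side}\label{s.concave}
The next result makes no use of the Levi form.

\begin{proposition}\label{p.reflect}
If $(\eth_+,\cR_Q)$ is subelliptic, then so is $(\eth_-,\Id-\cR_Q).$
\end{proposition}
\begin{proof}
Identify a neighborhood of $Y$ with a collar $(-\epsilon,\epsilon)\times Y,$ so
that the first coordinate is $\rho$ and $\pa_\rho$ is orthogonal to $Y.$ On the
collar, identify the bundle of forms with the pullback of its restriction to
$Y.$ Freezing the leading coefficients of $\eth$ at $\rho=0,$ we obtain
$$\eth\sigma=c\,\pa_\rho\sigma+B\sigma+L(\rho\sigma)+Z\sigma.$$
Here $c=(\dbar\rho\wedge\,-\,\dbar\rho\rfloor\,)|_Y$ is Clifford multiplication
by $d\rho,$ $B$ is a first order differential operator on $Y,$ $L$ is a first
order differential operator on the collar, and $Z$ has order zero. The symbol of
$B$ is Clifford multiplication by covectors orthogonal to $d\rho.$ Therefore
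$Bc+cB$ has order zero.

For a form $\sigma$ on $X_-,$ supported in the collar, define a form on $X_+$ by
$$(J\sigma)(\rho,y)=c(y)\,\sigma(-\rho,y).$$
Since $c^2=-\Id,$ we have $J\sigma\in H^r$ if and only if $\sigma\in H^r.$ The
map $J$ anticommutes with $c\,\pa_\rho$ and with multiplication by $\rho.$ Hence
\begin{equation}
\eth J\sigma=-J\eth\sigma+(JL-LJ)(\rho\sigma)+Z'J\sigma,
\label{e.anti}
\end{equation}
where $Z'$ has order zero. On the boundary, $(J\sigma)_b=-\sigma_\nu$ and
$(J\sigma)_\nu=\sigma_b.$ By~\eqref{e.RQ},
\begin{equation}
(\Id-\cR_Q)\sigma=0\quad\Longrightarrow\quad\cR_QJ\sigma=0.
\label{e.swap}
\end{equation}

Now let $\sigma\in L^2(X_-)$ satisfy $\eth\sigma\in H^s$ and
$(\Id-\cR_Q)\sigma=0.$ Away from $Y$ it is locally in $H^{s+1},$ so after
multiplying by a cutoff we may assume that it is supported in the collar.
Suppose that $\sigma\in H^r$ for some $r\in[0,s].$ The form $\rho\sigma$
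vanishes on $Y,$ and
$\eth(\rho\sigma)=\rho\,\eth\sigma+[\eth,\rho]\sigma\in H^r.$ By (A2),
$\rho\sigma\in H^{r+1}.$ Every term on the right hand side of~\eqref{e.anti} is
therefore in $H^r.$ By~\eqref{e.swap} and the hypothesis,
$J\sigma\in H^{r+\ha},$ and so $\sigma\in H^{r+\ha}.$ Starting from $r=0,$
finitely many such steps give $\sigma\in H^{s+\ha}.$
\end{proof}

\begin{corollary}\label{c.concave}
The problems $(\eth_-,\Id-\cR'_+)$ and $(\eth_-,\cR_-)$ are subelliptic.
\end{corollary}
\begin{proof}
The first assertion follows from Propositions~\ref{p.convex}
and~\ref{p.reflect}. The second is dual to it, as in~\cite[\S4]{E1}. The
conjugate linear Hodge star sends $\cV$-valued $(0,q)$-forms to $(0,n-q)$-forms
with values in $\cV'=\Lambda^{n,0}\otimes\cV^*.$ In degree $q$ it satisfies
$\dbar\star=(-1)^q\star\dbar^*$ and $\dbar^*\star=(-1)^{q+1}\star\dbar,$ so
$(-1)^{q(q+1)/2}\star$ commutes with $\eth.$ Up to nonzero constants,
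$(\star\sigma)_b=\star_b\sigma_\nu$ and $(\star\sigma)_\nu=\star_b\sigma_b.$
Here $\star_b$ is the tangential star, an isometry that carries $\ker\dbarb^*$
in degree $n-1$ onto $\ker\dbarb$ in degree $0.$ Thus $\sigma$ satisfies $\cR_-$
for $\cV$ if and only if $\star\sigma$ satisfies $\Id-\cR_+$ for $\cV'.$ Now
apply the first assertion to $\cV'.$
\end{proof}

\section{The Fredholm property and Hodge decompositions}\label{s.hodge}
The two lemmas of this section are standard arguments of Hodge theory;
compare~\cite{BL}.

\begin{lemma}\label{l.fred}
Suppose that $(\eth_\pm,\cR_Q)$ is subelliptic. Then its graph closure is self
adjoint with compact resolvent, and
\begin{equation}
\Omega(X_\pm)=\cH_Q\oplus\eth\cD_Q.
\label{e.decomp}
\end{equation}
The graph closure of $(\eth^{\even}_\pm,\cR_Q)$ is Fredholm, with index
$\dim\cH_Q^{\even}-\dim\cH_Q^{\odd}.$
\end{lemma}
\begin{proof}
Let $A$ be the closure of $\eth$ on $\cD_Q.$ By~\eqref{e.G2}, $A\subset A^*$ and
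$$\Dom A^*=\{\sigma\in L^2:\ \eth\sigma\in L^2,\ \cR_Q\sigma=0\}.$$
This space embeds continuously in $H^{\ha},$ hence compactly in $L^2.$ So $A$
and $A^*$ have closed ranges and finite dimensional nullspaces.
By~\eqref{e.sub} the nullspace of $A^*$ consists of smooth forms, so both
nullspaces equal $\cH_Q.$ As the operators are adjoint to each other, both
ranges equal $\cH_Q^\perp.$ It follows that $A=A^*.$ If $A\sigma$ is smooth,
then so is $\sigma,$ which gives~\eqref{e.decomp}. Since $A$ reverses parity,
its even part has nullspace $\cH_Q^{\even}$ and cokernel $\cH_Q^{\odd}.$
\end{proof}

\begin{remark}\label{r.herm}
As the resolvent is compact, adding a bundle map to $\eth^{\even}_\pm$ preserves
the Fredholm property and the index. Our formul\ae\ therefore also hold for the
Spin${}_{\bbC}$ Dirac operator of a metric that is not K\"ahler.
\end{remark}

A subcomplex $F\subset\Omega_b$ defines a subcomplex of $\Omega(X_\pm),$
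$$\Omega(X_\pm,F)=\{\sigma\in\Omega(X_\pm):\ \sigma_b\in F\}.$$
We write $\chi$ for the Euler characteristic of a complex with finite
dimensional cohomology.

\begin{lemma}\label{l.hodge}
Suppose that $(\eth_\pm,\cR_Q)$ is subelliptic and that $F=\ker Q$ is a
subcomplex of $\Omega_b.$ Then $\cH_Q$ is graded by degree and is isomorphic to
the cohomology of $\Omega(X_\pm,F).$ In particular,
$$\Ind(\eth_\pm^{\even},\cR_Q)=\chi(\Omega(X_\pm,F)).$$
\end{lemma}
\begin{proof}
By~\eqref{e.G1},
\begin{equation}
\langle\dbar\alpha,\sigma\rangle=\langle\alpha,\dbar^*\sigma\rangle
\quad\text{for }\alpha\in\Omega(X_\pm,F),\ \sigma\in\cD_Q.
\label{e.orth}
\end{equation}
So $\dbar^*\sigma$ is orthogonal to every cocycle of $\Omega(X_\pm,F),$ and
$\dbar\sigma$ is one such cocycle. Hence $\eth\sigma=0$ if and only if
$\dbar\sigma=\dbar^*\sigma=0.$ It follows that $\cH_Q$ is graded, consists of
cocycles and, by~\eqref{e.orth}, is orthogonal to the coboundaries.

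Given a cocycle $f,$ use~\eqref{e.decomp} to write
$f=h+\dbar\sigma+\dbar^*\sigma,$ with $h\in\cH_Q$ and $\sigma\in\cD_Q.$ Then
$\dbar^*\sigma$ is itself a cocycle, so it vanishes, and $f$ is cohomologous to
$h.$
\end{proof}

\begin{remark}
The lemma applies to $\cR'_+$ on $X_+,$ and to $\Id-\cR_+$ and $\cR_-$ on $X_-.$
The graded pieces of $\cH_Q$ are then the harmonic spaces of~\cite{E1}. Thus
Theorem~\ref{t.glue} also gives Corollaries 1--3 of that paper as they are
stated there, in terms of alternating sums of dimensions.
\end{remark}

\section{The index and the Agranovich-Dynin formula}\label{s.AD}
Here $X_+$ need not be part of a closed manifold.

\begin{theorem}\label{t.ind}
Let $X_+$ be a compact Hermitian manifold of dimension $n\geq2$ with strictly
pseudoconvex boundary, $\cV\to X_+$ a Hermitian holomorphic vector bundle, and
$\cS'$ a generalized Szeg\H o projector. The graph closure of
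$(\eth_+^{\even},\cR'_+)$ is Fredholm, and
\begin{gather}
\Ind(\eth^{\even}_+,\cR_+)=\chi'_{\cO}(X_+)-\dim E_0,\label{e.ind0}\\
\Ind(\eth^{\even}_+,\cR'_+)-\Ind(\eth^{\even}_+,\cR_+)=\Rind(\cS,\cS').
\end{gather}
\end{theorem}
\begin{proof}
Proposition~\ref{p.convex} and Lemma~\ref{l.fred} give the Fredholm property. By
Lemma~\ref{l.null} and (B), the index is
$$\dim\cK^{\even}-\dim\cK^{\odd}+\dim W_0-\dim W_1
=\chi'_{\cO}(X_+)+\Rind(\hcS,\cS').$$
The map $\cS':\Im\hcS\to\Im\cS'$ is the restriction of $\cS':\Im\cS\to\Im\cS'$
to a subspace of codimension $\dim E_0.$ Hence
$\Rind(\hcS,\cS')=\Rind(\cS,\cS')-\dim E_0.$ This proves~\eqref{e.ind}, which
contains both assertions.
\end{proof}

\section{Short exact sequences and gluing formul\ae}\label{s.glue}
Let $\cI=\Omega(X_-,0),$ and let $\cI_\infty\subset\cI$ be the subcomplex of
forms that vanish to infinite order along $Y.$ These are the forms whose
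extension by zero to $X$ is smooth. The following lemma is the formal power
series argument of Andreotti and Hill~\cite{AH}.

\begin{lemma}\label{l.flat}
The complex $\cI/\cI_\infty$ is exact.
\end{lemma}
\begin{proof}
For $k\geq1$ let
$\cI_k=\{\rho^k\alpha+\dbar(\rho^k\beta):\ \alpha,\beta\in\Omega(X_-)\}.$
Equivalently, $\cI_k$ consists of the forms
$\rho^k\alpha+\rho^{k-1}\dbar\rho\wedge\beta.$ Thus $\cI_1=\cI,$
$\rho^k\cI\subset\cI_{k+1}$ and $\bigcap_k\cI_k=\cI_\infty.$

Suppose that $\sigma=\rho^k\alpha+\dbar(\rho^k\beta)$ and
$\dbar\sigma\in\cI_\infty.$ Since
$$\dbar\sigma=k\rho^{k-1}\dbar\rho\wedge\alpha+\rho^k\dbar\alpha,$$
we must have $\alpha_b=0,$ and therefore
$\sigma-\dbar(\rho^k\beta)\in\cI_{k+1}.$

Given $\sigma\in\cI$ with $\dbar\sigma\in\cI_\infty,$ induction now yields forms
$\beta_j$ such that $\sigma-\dbar\sum_{j=1}^k\rho^j\beta_j\in\cI_{k+1}$ for all
$k.$ By Borel's lemma there is a $\beta\in\cI$ with
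$\beta\sim\sum_{j\geq1}\rho^j\beta_j$ along $Y.$ Then
$\sigma-\dbar\beta\in\cI_\infty.$
\end{proof}

\begin{theorem}\label{t.glue}
Let $X$ be a compact Hermitian manifold of dimension $n\geq 2,$ divided by $Y$
into a strictly pseudoconvex piece $X_+$ and a strictly pseudoconcave piece
$X_-,$ and let $\cV\to X$ be a Hermitian holomorphic vector bundle. The graph
closures of $(\eth^{\even}_-,\Id-\cR_+)$ and $(\eth^{\even}_-,\cR_-)$ are
Fredholm, and
\begin{equation*}
\begin{split}
\chi_{\cO}(X)&=\Ind(\eth^{\even}_+,\cR_+)+\Ind(\eth^{\even}_-,\Id-\cR_+)\\
&=\Ind(\eth^{\even}_+,\cR_+)+\Ind(\eth^{\even}_-,\cR_-)-\chi'_b(Y).
\end{split}
\end{equation*}
\end{theorem}
\begin{proof}
Corollary~\ref{c.concave} and Lemma~\ref{l.fred} give the Fredholm property. The
spaces $\Im\hcS\subset\Im\cS\subset\ker\bcS$ are subcomplexes of $\Omega_b.$
Lemma~\ref{l.hodge}, with $Q=\Id-\cS$ and with $Q=\bcS,$ shows that
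\begin{equation*}
\begin{split}
\Ind(\eth^{\even}_-,\Id-\cR_+)&=\chi(\Omega(X_-,\Im\cS)),\\
\Ind(\eth^{\even}_-,\cR_-)&=\chi(\Omega(X_-,\ker\bcS)).
\end{split}
\end{equation*}

Let $\cA=\{\sigma\in\Omega(X):\ \sigma|_{X_+}\in\cO\}.$ Restriction to $X_+$
gives a short exact sequence of complexes
$$0\longrightarrow\cA\longrightarrow\Omega(X)\longrightarrow
\Omega(X_+)/\cO\longrightarrow0.$$
The cohomology of the last complex is zero in degree $0$ and $H^q(X_+;\cV)$ in
degree $q\geq1.$ Hence
$$\chi(\cA)=\chi_{\cO}(X)-\chi'_{\cO}(X_+).$$
An element of $\cO$ is determined by its boundary values, so restriction to
$X_-$ is injective on $\cA.$ We obtain a chain of complexes
$$\cA\subset\Omega(X_-,\Im\hcS)\subset\Omega(X_-,\Im\cS)
\subset\Omega(X_-,\ker\bcS),$$
and it remains to identify the three successive quotients.

We have $\cA+\cI=\Omega(X_-,\Im\hcS)$ and $\cA\cap\cI=\cI_\infty.$ The first
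quotient is therefore $\cI/\cI_\infty,$ which is exact by Lemma~\ref{l.flat}.
The map $\sigma\mapsto\sigma_b$ identifies the second quotient with $E_0,$
placed in degree $0.$ Thus
$$\Ind(\eth^{\even}_-,\Id-\cR_+)=\chi_{\cO}(X)-\chi'_{\cO}(X_+)+\dim E_0.$$
Adding~\eqref{e.ind0} gives the first formula.

By~\eqref{e.top}, the third quotient is $\ker\bcS/\Im\cS.$ This is the
$\dbarb$-complex with $\Omega^0_b$ replaced by $\Omega_b^0/\ker\dbarb,$ and
$\Omega_b^{n-1}$ replaced by $\dbarb\Omega_b^{n-2}.$ Its cohomology is
$H^q_b(Y;\cV)$ for $1\leq q\leq n-2,$ and zero otherwise. Thus
$$\Ind(\eth^{\even}_-,\cR_-)=\Ind(\eth^{\even}_-,\Id-\cR_+)+\chi'_b(Y),$$
which gives the second formula.
\end{proof}

\end{document}
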